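# A short proof of the Daws–Runde theorem on Reiter's properties for locally compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daws and Runde proved that a locally compact quantum group has Reiter's property $(P_1)$ if and only if it is amenable, and has $(P_2)$ if and only if its dual is co-amenable. We give an elementary proof. The first equivalence follows by compressing a cocycle identity. The second follows from one application of the pentagon equation, with an explicit estimate.

## 1. Introduction

**Theorem** (Daws–Runde [DR, Theorems 4.5 and 5.4, Corollary 5.5]). *Let $\mathbb G$ be a locally compact quantum group.*

1. *$\mathbb G$ has $(P_1)$ if and only if $\mathbb G$ is amenable.*
2. *$\mathbb G$ has $(P_2)$ if and only if $\hat{\mathbb G}$ is co-amenable.*
3. *$(P_2)$ implies $(P_1)$.*

Amenability of $\mathbb G$ and co-amenability of $\hat{\mathbb G}$ each say that some net is asymptotically invariant in a pointwise sense. Reiter's properties require norm convergence, the analogue of uniform convergence on compact sets. The difficulty is to pass from the first kind of convergence to the second.

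**Earlier proofs.** The proofs in [DR] have five ingredients.

- **(a)** The measure algebra $M(\mathbb G)$, its dual operator space structure, and the theorem that $L^1(\mathbb G)$ is an ideal in it.
- **(b)** Replacement of the given net by its convolution with a fixed state $m_0$.
- **(c)** Approximation of the map $\mu\mapsto b\mu a*m_0$ by finite rank maps in cb-norm [DR, Lemma 3.1, Proposition 3.2].
- **(d)** An operator space version of the principle that pointwise convergence is uniform on compact sets, proved using maximal operator space structures [DR, Lemma 4.4].
- **(e)** Cohen's factorization theorem, for the converse implications.

The shortest earlier proof of both equivalences that I know is due to Ramezanpour and Ebrahimi Vishki [RE, Theorems 3.5 and 4.3], who also treat actions. They shorten the matrix computations but keep (a)–(e), quoting (d) from [DR].

There are two further routes to part 2. Daws, Fima, Skalski and White [DFSW] give norm forms of almost invariance for general representations, again by averaging against a fixed state. Runde and Viselter [RV, Theorem 4.6] prove a general Raikov-type theorem that compares weak\* and strict convergence.

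**What is new.** The contribution is the proof, which uses none of (a)–(e).

- For $(P_1)$, identity (4) writes the error as a difference of two terms. On elementary tensors, both are bounded directly by the pointwise error.
- For $(P_2)$, the pentagon equation bounds the norm error by the pointwise error at just two vectors; see (8). This estimate involves no averaging, compact operators or completely bounded maps.

Both arguments apply to the given net without changing it. No separability, regularity or Kac-type assumption is made.

## 2. Setting

Write $H=L^2(\mathbb G)$, $M=L^\infty(\mathbb G)\subseteq B(H)$ and $A=C_0(\mathbb G)$. Let $\Gamma$ be the comultiplication, and put $f*g=(f\otimes g)\circ\Gamma$ for $f,g\in M_*$. Write $\omega_{\eta,\zeta}(x)=\langle x\eta,\zeta\rangle$. Recall that a slice map satisfies $\|\mathrm{id}\otimes f\|_{cb}\le\|f\|$.

### Standard facts

We use the following basic properties of the multiplicative unitary $W\in M\bar\otimes B(H)$, from [KV1, KV2]. For the third, see [KV1, Proposition 3.21 and pp. 913–914].

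- **(W1)** $\Gamma(x)=W^*(1\otimes x)W$ for $x\in M$, and $W_{12}W_{13}W_{23}=W_{23}W_{12}$.
- **(W2)** $A$ is the closed linear span of the coefficients $(\mathrm{id}\otimes\omega_{\eta,\zeta})(W)$. It is a $C^*$-subalgebra of $M$ acting nondegenerately on $H$.
- **(W3)** $W$ is a multiplier of $A\otimes_{\min}K(H)$.

We start from the same pointwise descriptions of amenability and co-amenability as [DR].

First, $\mathbb G$ is *amenable* if $M$ has a left invariant mean. This holds if and only if some net $(m_i)$ of normal states satisfies
$$\|f*m_i-f(1)m_i\|\to0\qquad(f\in M_*).\tag{A1}$$
This is Day's convexity argument [Da]. In one direction, approximate the mean weak\* by normal states and take convex combinations. In the other, take a weak\* cluster point.

Second, $\hat{\mathbb G}$ is *co-amenable* if $L^1(\hat{\mathbb G})$ has a bounded approximate identity. This holds if and only if some net $(\xi_i)$ of unit vectors in $H$ satisfies
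$$\|(W-1)(\eta\otimes\xi_i)\|\to0\qquad(\eta\in H).\tag{A2}$$
This is [BT, Theorem 3.1] applied to $\hat{\mathbb G}$, whose multiplicative unitary is the flip of $W^*$.

### Columns

For $c\in B(H)$ and $\eta\in H$, let $c\otimes\eta:H\to H\otimes H$ be the operator $\theta\mapsto c\theta\otimes\eta$. Then
$$(c\otimes\zeta)^*\,z\,(d\otimes\eta)=c^*\,(\mathrm{id}\otimes\omega_{\eta,\zeta})(z)\,d\qquad(z\in B(H\otimes H)).\tag{1}$$

Let $E$ be the norm-closed linear span of $\{c\otimes\eta:c\in A,\ \eta\in H\}$. By (W3),
$$WE\subseteq E.\tag{2}$$
Indeed, let $p$ be the projection onto $\mathbb C\eta$. Then $W(c\otimes\eta)=W(c\otimes p)(1\otimes\eta)$, which lies in $(A\otimes_{\min}K(H))(1\otimes\eta)\subseteq E$.

### Reiter's properties

For a normal state $m$, define $D_m:M\to M$ by
$$D_m(x)=(\mathrm{id}\otimes m)\Gamma(x)-m(x)1.$$
Thus
$$f\circ D_m=f*m-f(1)m\qquad(f\in M_*).\tag{3}$$

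The quantum group $\mathbb G$ has **property $(P_1)$** if some net $(m_i)$ of normal states satisfies
$$\|a\,D_{m_i}(\cdot)\,b\|_{cb}\to0\qquad(a,b\in A).\tag{P1}$$
It has **property $(P_2)$** if some net $(\xi_i)$ of unit vectors satisfies, in operator norm,
$$\|(a\otimes1)(W-1)(b\otimes\xi_i)\|\to0\qquad(a,b\in A).\tag{P2}$$

These are Definitions 3.3 and 5.2 of [DR] with the norms written out. Section 6 checks the translation.

## 3. Property $(P_1)$

**Proposition 1.** *A net $(m_i)$ of normal states satisfies* (A1) *if and only if it satisfies* (P1).

*Proof.* Write $D_i=D_{m_i}$. It is a difference of two normal unital completely positive maps. Hence $\mathrm{id}\otimes D_i$ is defined on $M\bar\otimes M$ and has cb-norm at most $2$.

For $x\in M$, put $y=(\mathrm{id}\otimes m_i)\Gamma(x)$. Coassociativity gives $(\mathrm{id}\otimes D_i)\Gamma(x)=\Gamma(y)-y\otimes1$. The right side is unchanged when a scalar is subtracted from $y$, so we may replace $y$ by $D_i(x)$. With (W1), this gives the cocycle identity
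$$D_i(x)\otimes1=W^*\,(\mathrm{id}\otimes D_i)(1\otimes x)\,W-(\mathrm{id}\otimes D_i)(\Gamma(x)).\tag{4}$$

Assume (A1). We claim that, as maps on $M\bar\otimes M$,
$$\|S^*(\mathrm{id}\otimes D_i)(\cdot)\,T\|_{cb}\to0\qquad(S,T\in E).\tag{5}$$
The norm is at most $2\|S\|\|T\|$ for every $i$. By linearity and density, it suffices to take $S=c\otimes\zeta$ and $T=d\otimes\eta$. By (1), the map is then
$$z\mapsto c^*\,\big(\mathrm{id}\otimes(\omega_{\eta,\zeta}\circ D_i)\big)(z)\,d.$$
Its cb-norm is at most $\|c\|\|d\|\|\omega_{\eta,\zeta}\circ D_i\|$, which tends to $0$ by (3) and (A1). This proves (5).

Given $a,b\in A$, choose any unit vector $\xi$ and put $S=a^*\otimes\xi$ and $T=b\otimes\xi$. Multiplying (4) by $S^*$ on the left and $T$ on the right gives
$$aD_i(x)b=(WS)^*\,(\mathrm{id}\otimes D_i)(1\otimes x)\,(WT)-S^*\,(\mathrm{id}\otimes D_i)(\Gamma(x))\,T.$$
By (2), all of $S,T,WS,WT$ lie in $E$. The maps $x\mapsto1\otimes x$ and $\Gamma$ are complete contractions. So both terms tend to $0$ in cb-norm by (5), and (P1) holds.

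Conversely, assume (P1). If $f=\omega_{b\eta,a^*\zeta}$ with $a,b\in A$, then
$$\|f\circ D_i\|\le\|aD_i(\cdot)b\|\,\|\eta\|\,\|\zeta\|\to0.$$
These functionals span a dense subspace of $M_*$, because $A$ is nondegenerate. Since $\|D_i\|\le2$, (A1) follows from (3). ∎

For a group, (4) is the identity $sm-m=(stm-m)-s(tm-m)$, where $sm$ is the left translate of the measure $m$.

## 4. Property $(P_2)$

**Proposition 2.** *A net $(\xi_i)$ of unit vectors satisfies* (A2) *if and only if it satisfies* (P2).

*Proof.* We first record two estimates for a single unit vector $\xi$. Put $u=(\mathrm{id}\otimes\omega_{\xi,\xi})(W)$, so that $\|u\|\le1$.

Since $(W-1)^*(W-1)=(1-W)+(1-W)^*$, formula (1) gives
$$\|(W-1)(b\otimes\xi)\|^2\le2\,\|b^*(1-u)b\|\qquad(b\in A).\tag{6}$$

Next let $c=(\mathrm{id}\otimes\omega_{\eta,\zeta})(W)$, and put $v=\eta\otimes\xi$ and $w=\zeta\otimes\xi$. The pentagon equation reads $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$. Slicing the last two legs with $\omega_{v,w}$ gives
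$$cu=(\mathrm{id}\otimes\omega_{W^*v,\,W^*w})(W_{12}),\qquad\text{while}\qquad c=(\mathrm{id}\otimes\omega_{v,w})(W_{12}).$$
As $\|W^*v-v\|=\|Wv-v\|$, and likewise for $w$, we obtain
$$\|c(1-u)\|\le\|(W-1)(\eta\otimes\xi)\|\,\|\zeta\|+\|\eta\|\,\|(W-1)(\zeta\otimes\xi)\|.\tag{7}$$

Now let $u_i$ correspond to $\xi_i$, and assume (A2). By (7), $\|c(1-u_i)\|\to0$ for every coefficient $c$ of $W$. By (W2) and $\|u_i\|\le1$, the same holds for every $c\in A$. Taking $c=b^*$ and using (6), we get $\|(W-1)(b\otimes\xi_i)\|\to0$ for all $b\in A$. This implies (P2).

Conversely, assume (P2). By (1),
$$b^*(u_i-1)b=(1\otimes\xi_i)^*\,(b^*\otimes1)(W-1)(b\otimes\xi_i)\to0$$
in norm. By (6), the convergence in (A2) holds for every $\eta\in bH$ with $b\in A$. These vectors span a dense subspace of $H$, so (A2) holds. ∎

In particular, let $\xi,\eta,\zeta$ be unit vectors and let $c=(\mathrm{id}\otimes\omega_{\eta,\zeta})(W)$. Then (6) and (7) give the explicit bound
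$$\|(W-1)(c^*\otimes\xi)\|^2\le2\,\|(W-1)(\eta\otimes\xi)\|+2\,\|(W-1)(\zeta\otimes\xi)\|.\tag{8}$$

## 5. Proof of the Theorem

Parts 1 and 2 are Propositions 1 and 2, combined with the descriptions (A1) and (A2).

For part 3, let $(\xi_i)$ satisfy (P2), and hence (A2). Put $m_i=\omega_{\xi_i,\xi_i}$. For $f=\omega_{\eta,\zeta}$, set $v_i=\eta\otimes\xi_i$ and $w_i=\zeta\otimes\xi_i$. Then
$$(f*m_i-f(1)m_i)(x)=\langle(1\otimes x)Wv_i,Ww_i\rangle-\langle(1\otimes x)v_i,w_i\rangle.$$
By (A2), this tends to $0$ uniformly for $\|x\|\le1$. Vector functionals span a dense subspace of $M_*$, so $(m_i)$ satisfies (A1). By Proposition 1 it satisfies (P1). ∎

## 6. Remarks

**Agreement with the definitions in [DR].** Daws and Runde state their conditions in the injective operator space tensor products $A\check\otimes M_*$ and $A\check\otimes H_c$.

The first space is the closed span in $CB(M,A)$ of the maps $x\mapsto f(x)c$, with $f\in M_*$ and $c\in A$ [ER, Proposition 8.1.2]. Their element $M_{a,b}\circ(\Gamma|m)-ab\otimes m$ is by definition the map $aD_m(\cdot)b$, so their condition is (P1).

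The proof did not need to know that this map lies in $A\check\otimes M_*$, but this also follows from (1) and (2). Since $M$ is in standard form, $m=\omega_{\xi,\xi}$ for some $\xi$. Then
$$a\,(\mathrm{id}\otimes m)\Gamma(x)\,b=S^*(1\otimes x)T,\qquad S=W(a^*\otimes\xi),\quad T=W(b\otimes\xi).$$
For elementary $S,T\in E$, such a map has the form $x\mapsto f(x)c$. General $S,T\in E$ follow by linearity and density.

For the second space, recall that $H_c=B(\mathbb C,H)$ and that $\check\otimes$ is the spatial tensor product. So $A\check\otimes H_c$ is $E$ with the operator norm. The operator $X=(a\otimes1)(W-1)(b\otimes\xi)$ lies in $E$ by (2), and (1) gives
$$(1\otimes\zeta)^*X=a\,(\mathrm{id}\otimes\omega_{\xi,\zeta})(W)\,b-\langle\xi,\zeta\rangle ab\qquad(\zeta\in H).$$
Hence $X$ is their element $M_{a,b}\circ(W|\xi)-ab\otimes\xi$, and their condition is (P2).

**Actions and representations.** The same proofs work in the generality of [RE].

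For an action $\gamma:N\to M\bar\otimes N$ and a normal state $m$ of $N$, put $D_m(x)=(\mathrm{id}\otimes m)\gamma(x)-m(x)1$. Then (4) holds with $\gamma(x)$ in place of $\Gamma(x)$, and the proof of Proposition 1 is unchanged.

For a unitary representation $U$, the equation $(\Gamma\otimes\mathrm{id})(U)=U_{13}U_{23}$ reads $W_{12}U_{13}=U_{23}W_{12}U_{23}^*$. The proof of Proposition 2 then applies with $u=(\mathrm{id}\otimes\omega_{\xi,\xi})(U)$ and with $U-1$ in place of $W-1$. The element $c$ remains a coefficient of $W$.

**Sources of the ideas.** The use of (W3) for $(P_1)$ is due to Daws and Runde. Identity (4) does the work of the classical device of convolving with a fixed state, and the density argument for (5) replaces (c) and (d). The calculation behind (7) is the familiar one showing that almost invariant vectors give a one-sided approximate identity in $L^1(\hat{\mathbb G})$; see [BMT] and [BT]. The observation here is that, together with (6), it already proves $(P_2)$.
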